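# Half-Quantized Thermal Conductance without Fine Tuning in an Engineered Chiral Spin Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kitaev chiral spin liquid coupled to two critical Ising chains was recently found numerically to show a half-quantized thermal conductance, provided that the parameters are finely tuned. We solve the steady-state problem analytically and remove the need for tuning. With one chain per terminal, we obtain the optimal coupling in closed form and show that enlarging the sample does not restore quantization at any other coupling. With $N$ chains per terminal, we prove that $\kappa/T=\pi/12$ for arbitrary couplings in any fixed positive range. The errors are exponentially small in $N$, in the sample dimensions, and in the ratio of the gap to the temperature. We also find the best possible tolerance to an unknown coupling strength, which is given exactly by a Zolotarev number. For a large sample at low temperature and a coupling uncertain by a factor of four, three chains per terminal raise the guaranteed conductance from 47% to over 99.3% of the half quantum.

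## I. Introduction

The non-Abelian phase of the Kitaev honeycomb model has a single chiral Majorana edge mode, whose thermal conductance is $\kappa/T=\pi/12$ in units $\hbar=k_B=1$ [1]. This value has been reported in $\alpha$-RuCl$_3$ [2], where phonons complicate its interpretation. The preparation of Kitaev states in quantum simulators [3] offers a cleaner setting in which to measure it.

Sun *et al.* [4] proposed such a measurement, with one critical transverse-field Ising chain attached to each of two points on the edge. Their simulations show a current plateau that agrees with the Landauer-Büttiker formula. The conductance approaches $\pi/12$ near an optimal tunnel coupling, or at temperatures far below the gap. They inferred that these restrictions are finite-size effects that vanish in a large sample. A further limitation is that one Ising chain cannot carry more than $\pi/12$, so this ceiling is set by the reservoirs whatever the channel.

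Nonideal contacts are a familiar problem in quantum Hall transport [5]. Kane and Fisher showed that a long incoherent tunnel contact becomes ideal [6], and Refs. [7,8] studied equilibration through a sequence of point contacts on a continuum edge. We take the idea of a multiple contact from these works. For closed chiral edges, an optimal contact strength appears in Ref. [9], and Ghosh derived a Majorana Fabry-Pérot formula with phenomenological contact amplitudes [10]. Recent work has also examined the limits of thermal quantization in Josephson junctions [11] and proposed a spectroscopic measurement of the chiral central charge that uses no reservoirs [12].

Here we treat the coherent lattice model of Ref. [4] with $N$ chains per terminal. We derive its transmission with controlled errors and show that the large-size inference of Ref. [4] fails for $N=1$. We then prove exponentially accurate half quantization without tuning, even for chains on adjacent sites, and determine the optimal contact for every $N$. The last step uses Zolotarev's rational approximation problem, which plays a similar role in the design of absorbing boundaries for wave equations [13].

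Section II defines the model. Section III gives the transmission and applies it to the original device. Section IV contains the quantization and optimality theorems, and Sec. V summarizes. Proofs are in the appendices. All quoted values of our own are evaluations of closed formulas.

## II. Model and Methods

### A. The engineered system and reservoirs

The Hamiltonian is $H=H_C+\sum_{n=1}^{2N}H_R^{(n)}+H_T$, with

$$
\begin{aligned}
H_C&=-J_0\sum_{\langle i,j\rangle_\alpha}S_i^\alpha S_j^\alpha+h\sum_{[ijk]_{\alpha\beta\gamma}}S_i^\alpha S_j^\beta S_k^\gamma,\\
H_R^{(n)}&=\sum_{m\ge1}\Big(-J_RS^x_{n,m}S^x_{n,m+1}+\frac{J_R}{2}S^z_{n,m}\Big),\\
H_T&=-\sum_{n=1}^{2N}J_n\,S^x_{n,1}S^x_{C_n}.
\end{aligned}\tag{1}
$$

Here $H_C$ is the Kitaev model with the three-spin term of Refs. [1,4]. We assume $0<h\le 2J_0/(3\sqrt3)$, so that the bulk gap is $\Delta=3\sqrt3\,h/4$.

The channel is a cylinder with $V$ sites and a circumference of $L$ cells. We take the contacted edge to be a zigzag edge whose outer sites lack an $x$ bond. Chain $n$ is attached to the outer site $C_n$ at position $j_n$, with $0\le j_1<\dots<j_{2N}<L$ increasing along the direction of propagation. Chains $1,\dots,N$ form the left terminal, at temperature $T_l$. The others form the right terminal, at $T_r$. The two terminals are at least $d$ cells apart in both directions around the edge. The case $N=1$ is the setup of Ref. [4].

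All $\mathbb Z_2$ fluxes are conserved, and in each flux sector $H$ is quadratic in Majorana operators (App. A). We require only that the first $W$ zigzag rows be free of vortices. The remaining fluxes, including the one through the cylinder, are arbitrary.

### B. Landauer-Büttiker approach

The chains are prepared in equilibrium and then connected to the channel. For semi-infinite chains, the steady energy current is [4,14]

$$
J_E=\frac12\int\frac{d\omega}{2\pi}\,\omega\,\mathcal T(\omega)\,[n_F(\omega,T_l)-n_F(\omega,T_r)].\tag{2}
$$

As in Ref. [4], we set $T=(T_l+T_r)/2$ and $\kappa=J_E/(T_l-T_r)$. The bias need not be small. In units of the half quantum,

$$
\mathcal K\equiv\frac{\kappa/T}{\pi/12}=\int d\omega\,P(\omega)\mathcal T(\omega),\qquad
P=\frac{6\omega\,[n_F(\omega,T_l)-n_F(\omega,T_r)]}{\pi^2(T_l^2-T_r^2)}.\tag{3}
$$

The weight $P$ is a probability density. It is the average of $3\omega^2/[4\pi^2T'^3\cosh^2(\omega/2T')]$ over $T'$ between $T_r$ and $T_l$, with density $2T'/|T_l^2-T_r^2|$. It follows that $P\le1/T$ and

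$$
\int_{|\omega|>E}P\,d\omega\le\epsilon_T\equiv\frac6{\pi^2}(\theta^2+2\theta+2)e^{-\theta},\qquad \theta=\frac{E}{\max(T_l,T_r)}.\tag{4}
$$

The transmission vanishes for $|\omega|>J_R$. For $|\omega|<J_R$, chain $n$ has the inverse self-energy

$$
D_n=\frac{2}{J_n^2}\Big(\omega+i\sqrt{J_R^2-\omega^2}\Big),\qquad y_n\equiv\operatorname{Im}D_n>0.\tag{5}
$$

Let $D$ and $y$ be the corresponding diagonal matrices, and let $g(\omega)$ be the Hermitian Green matrix of the isolated channel on the contact sites. The coupled Green matrix is $D(D-g)^{-1}D-D$, and the level widths are $2y_n/|D_n|^2$. The usual trace formula for $\mathcal T$ therefore becomes

$$
\mathcal T=\operatorname{Tr}S_{rl}^\dagger S_{rl},\qquad S=1-2i\,y^{1/2}(D-g)^{-1}y^{1/2}.\tag{6}
$$

Since $y^{-1/2}(D-g)y^{-1/2}$ equals $i$ plus a Hermitian matrix, $S$ is unitary and $0\le\mathcal T\le N$. For two Hermitian matrices $g$ and $g'$, the resolvent identity gives $\|S-S'\|\le2\|g-g'\|/y_{\min}$. Hence

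$$
|\mathcal T-\mathcal T'|\le 4N\|g-g'\|/y_{\min}.\tag{7}
$$

This bound remains valid near the levels of the channel, where $g$ is large.

Throughout, we fix an energy $0<E<\min(\Delta,J_R)$ and a range $0<J_-\le J_n\le J_+$. The positive constants $C$, $\xi$ and $\gamma$ depend only on $E$, $J_\pm$, $J_0$, $h$ and $J_R$.

## III. Transmission through the chiral edge

### A. Edge propagator and Fabry-Pérot formula

Let $G(k,\omega)$ be the Green function of the half-plane on its outer sites, at edge momentum $k$. We show in App. B that, for $|\omega|\le E$,

$$
G(k,\omega)=\frac\nu2\cot\frac{k_0-k}{2}+\sum_mF_me^{-ikm},\qquad |F_m|\le Ce^{-|m|/\xi}.\tag{8}
$$

Here $k_0(\omega)$ is the momentum of the edge mode, and $\nu(\omega)=Z/v>0$ is its weight on the outer site divided by its velocity. The coefficients $F_m=F_{-m}^*$ describe evanescent propagation. At $\omega=0$ they are purely imaginary, $F_0=0$, $k_0=\pi$, and

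$$
\frac1{\nu(0)}=\frac{3h}{4}\Big(1+\frac{J_0}{\sqrt{J_0^2+4h^2}}\Big).\tag{9}
$$

For one terminal, set $u_n=e^{ik_0j_n}$ and define the $N\times N$ matrix

$$
G^R_{nm}=F_{j_n-j_m}-\frac{i\nu}{2}\,[1+\operatorname{sgn}(n-m)]\,u_nu_m^*.\tag{10}
$$

The amplitude for the edge mode to pass this terminal without entering a chain is

$$
s(\omega)=\frac{\det(D-G^{R\dagger})}{\det(D-G^R)},\qquad R\equiv|s|^2<1.\tag{11}
$$

An ideal terminal has $R=0$.

**Theorem 1.** *Let $\Theta=k_0L-\varphi$, where $\varphi\in\{0,\pi\}$ is the boundary phase around the edge, and let*

$$
\mathcal T_0(\omega)=\frac{(1-R_l)(1-R_r)}{|1-s_ls_re^{i\Theta}|^2}.\tag{12}
$$

*Then*

$$
\int_{-E}^{E}P\,|\mathcal T-\mathcal T_0|\,d\omega\le\epsilon_{\rm size}\equiv CN\Big[e^{-d/\xi}+\Big(1+\frac{VJ_0}{T}\Big)e^{-W/\xi}\Big].\tag{13}
$$

The proof is in App. C. Equation (12) has the standard Fabry-Pérot form [10], with amplitudes that are now determined by the spin Hamiltonian.

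Consider next a sequence of growing samples with fixed terminals and $\epsilon_{\rm size}\to0$. Expand Eq. (12) using

$$
|1-z|^{-2}=(1-|z|^2)^{-1}\Big(1+2\operatorname{Re}\sum_{m\ge1}z^m\Big).
$$

The series converges uniformly on $|\omega|\le E$. Because $dk_0/d\omega>0$, each term with $m\ge1$ drops out of Eq. (3) as $L\to\infty$, by the Riemann-Lebesgue lemma. Letting $T\to0$ afterwards gives

$$
\mathcal K_\infty=\frac{(1-R_l)(1-R_r)}{1-R_lR_r}\bigg|_{\omega=0}.\tag{14}
$$

### B. One chain per terminal

For $N=1$ and $J_n=J_T$, Eqs. (5) and (9)–(11) give $s(0)=(1-x)/(1+x)$, where

$$
x=\Big(\frac{J_T}{J_T^*}\Big)^2,\qquad
J_T^{*2}=\frac{4J_R}{\nu(0)}=3hJ_R\Big(1+\frac{J_0}{\sqrt{J_0^2+4h^2}}\Big).\tag{15}
$$

For $J_R=J_0$, this yields $J_T^*=0.77J_0$ at $h=0.1J_0$ and $0.55J_0$ at $h=0.05J_0$. The optima found numerically in Ref. [4] for $L=16$ are $0.8J_0$ and $0.6J_0$.

Equation (14) now reads

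$$
\mathcal K_\infty=\frac{2x}{1+x^2}.\tag{16}
$$

Thus a large sample with one chain per terminal is half quantized only at $J_T=J_T^*$, contrary to the inference of Ref. [4]. For example, $h=0.1J_0$ and $J_T=0.4J_0$ give $\mathcal K_\infty=0.50$.

The quantization seen at very low temperature in a small sample has a different origin. When the edge has a zero mode, $\mathcal T_0(0)=1$ for any $J_T$. For $x\ne1$ this is a resonance whose width scales as $v/L$, so the limits $T\to0$ and $L\to\infty$ do not commute.

## IV. Achieving half-quantized thermal conductance without fine tuning

### A. Arbitrary couplings and positions

Our main result is that additional chains make a terminal ideal over the whole energy window.

**Theorem 2.** *There is a $\gamma>0$ such that, for every $N$, all contact positions and all couplings $J_n\in[J_-,J_+]$,*

$$
|s(\omega)|\le e^{-\gamma(N-1)}\qquad(|\omega|\le E).\tag{17}
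$$

*Consequently,*

$$
\boxed{\;\Big|\frac{\kappa/T}{\pi/12}-1\Big|\le4e^{-2\gamma(N-1)}+\epsilon_{\rm size}+N\epsilon_T\;}\tag{18}
$$

Equation (17) is proved in App. D, which also gives an explicit condition on $\gamma$. The proof must account for the coefficients $F_m$, which couple nearby contacts in both directions, so that $s$ is not a product of single-contact amplitudes.

To obtain Eq. (18), let $R=\max(R_l,R_r)$. Equation (12) gives

$$
1\ge\mathcal T_0\ge\frac{(1-R)^2}{(1+R)^2}\ge1-4R.
$$

We combine this with Eq. (13) for $|\omega|\le E$, and use Eq. (4) and $|\mathcal T-1|\le N$ elsewhere.

The couplings may be unequal, unknown or disordered. The temperature needs to be small compared with $E$, which can be any energy below $\Delta$ and $J_R$, and need not resolve the level spacing $2\pi v/L$. Choosing $N\simeq\theta/2\gamma$ in a large sample leaves a total error $O(\theta^3e^{-\theta})$. Moreover, the reservoirs can now carry up to $N$ half quanta, so the value $\mathcal K=1$ is a property of the spin liquid.

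### B. Optimal contacts for a given number of chains

Suppose that the ratios of the couplings can be chosen but their overall scale is uncertain. We write $J_n^2=w_nJ_T^2$ with fixed $w_n>0$, and assume only that $x=(J_T/J_T^*)^2$ lies in $[x_-,x_+]$, with $0<x_-<x_+$.

The relevant quantity is the Zolotarev number

$$
\zeta_N=\inf_r\frac{\sup_{x\in[x_-,x_+]}|r(x)|}{\inf_{x\in[x_-,x_+]}|r(-x)|},\tag{19}
$$

where $r$ runs over rational functions of degree at most $N$. The infimum is attained by [15,16]

$$
r(x)=\prod_{n=1}^N\frac{p_n-x}{p_n+x},\qquad p_n=x_+\operatorname{dn}\Big(\frac{2n-1}{2N}K(k_e),\,k_e\Big).\tag{20}
$$

Here $k_e=\sqrt{1-k_e'^2}$, $k_e'=x_-/x_+$, and $K$ is the complete elliptic integral. Corollary 3.2 of Ref. [15] states that

$$
\frac{4\rho^{-2N}}{(1+\rho^{-4N})^4}\le\zeta_N\le4\rho^{-2N},\qquad \rho=e^{\pi K(k_e')/K(k_e)}.\tag{21}
$$

**Theorem 3.** *For any positions and any ratios $w_n$, a terminal with $N$ chains satisfies*

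$$
\max_{x\in[x_-,x_+]}|s(0)|^2\ge\zeta_N.\tag{22}
$$

*For every sufficiently large contact spacing $a$, equality is attained with ratios $w_n=1/p_n+O(e^{-a/\xi})$. The largest value of $\mathcal K_\infty$ that two identical terminals can guarantee throughout $[x_-,x_+]$ is therefore*

$$
\mathcal K_\infty^{\rm opt}=\frac{1-\zeta_N}{1+\zeta_N}.\tag{23}
$$

The proof is in App. E. In particular, convergence faster than exponential in $N$ is impossible over a range of couplings. For $J_T^*/2\le J_T\le2J_T^*$, one has $\rho^2\simeq10.74$ and the following values.

| Chains per terminal | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\mathcal K_\infty^{\rm opt}$ | 0.471 | 0.933 | 0.9936 | 0.9994 |

For three well-separated chains, the optimal couplings are $J_n/J_T\simeq0.56,\ 1,\ 1.79$.

### C. Size of the terminals

The contacts need not be far apart in practice. As $h/J_0\to0$ at $\omega=0$, App. B gives, for $m\ge1$,

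$$
\frac{|F_m|}{\nu}\to\bigg|\frac12-\frac1\pi\int_0^{\pi/3}(2\cos q-1)\frac{\sin mq}{\sin q}\,dq\bigg|.\tag{24}
$$

This equals $0.28$, $0.11$, $0.006$ and $0.001$ for $m=1,2,3,6$. Contacts three cells apart are thus already almost independent at weak field.

The extra chains can also be short. A chain of $\ell$ spins acts as a reservoir for a time of about $4\ell/J_R$, and Theorem 2 requires only $T\ll J_R$. At $h=0.1J_0$, lowering $J_R$ from $J_0$ to $\Delta$ keeps this time fixed with chains about eight times shorter. This last statement is an estimate, since our theorems concern semi-infinite chains.

## V. Summary

We have shown that the tuning required in the two-chain device of Ref. [4] is a contact effect that persists in large samples. Attaching several Ising chains to each terminal removes it, while preserving exact solvability and using only the interactions of the original proposal. The conductance is then half quantized with the error bound (18), and Eq. (23) gives the best tolerance attainable with a given number of chains.

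These results concern the steady state of the solvable model. We have not bounded the transient current for finite chains, or treated perturbations that break flux conservation.

## Appendix A: Majorana representation

In the channel we write $2S_j^\alpha=ib_j^\alpha c_j$ [1]. The bond variables are conserved, and $H_C=\frac14\sum\mathsf H_{jk}c_jc_k$ with $\mathsf H$ imaginary and antisymmetric. Its nearest- and next-nearest-neighbor amplitudes have magnitudes $t=J_0/2$ and $t'=h/4$. The unpaired operator $b^x_{C_n}$ does not appear in $H_C$.

For each chain, a Jordan-Wigner transformation with a Klein factor $\eta$ gives, up to signs,

$$
2S^z_m=i\chi_{2m-1}\chi_{2m},\qquad 4S^x_mS^x_{m+1}=i\chi_{2m}\chi_{2m+1},\qquad 2S_1^x=i\eta\chi_1.
$$

The critical chain thus has uniform hopping $J_R/2$. Its contact term is $\pm(J_n/4)(i\eta b^x_{C_n})(i\chi_1c_{C_n})$. The first factor in parentheses commutes with $H$. Its sign can be gauged away because the chain lies on no closed loop.

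Each chain is therefore an ordinary lead attached with hopping $J_n/2$. Its surface Green function is $2/(\omega+i\sqrt{J_R^2-\omega^2})$, which gives Eq. (5). A complex fermion with the same hopping matrix consists of two Majorana copies, which accounts for the factor $1/2$ in Eq. (2).

## Appendix B: Edge mode and edge Green function

The zigzag dispersion is known [17], and the rotation used below follows Ref. [18]. We give the derivation because we also need the weight of the mode and its uniqueness.

**Bulk.** After multiplying one sublattice by $i$, the vortex-free Bloch matrix is

$$
(p+t\cos q)\sigma_x+t\sin q\,\sigma_y+\mu\,(p/t-2\cos q)\sigma_z,\tag{B1}
$$

with $p=2t\cos(k/2)$ and $\mu=-2t'\sin(k/2)$. The operator $e^{iq}$ shifts the row index, and the outer sites have $\sigma_z=+1$. The sign of $\mu$ fixes the orientation of the edge.

Let $f$ be the sum of the three bond phase factors, normalized to have product one. The squared bulk energy is

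$$
t^2|f|^2+t'^2\big(27-18|f|^2-|f|^4+8\operatorname{Re}f^3\big),
$$

where the bracket is nonnegative. This is at least $t^2|f|^2+27t'^2(1-|f|^2)$ for $|f|\le1$, and at least $t^2$ otherwise. The gap is thus $\Delta=3\sqrt3\,t'$ when $3\sqrt3\,t'\le t$.

**Edge mode.** Set $\Omega=\sqrt{t^2+4\mu^2}$, $\tau_z=(t\sigma_z+2\mu\sigma_x)/\Omega$, $\tau_x=(t\sigma_x-2\mu\sigma_z)/\Omega$ and $\tau_y=\sigma_y$. In this basis, Eq. (B1) has diagonal entries $\pm\varepsilon$ and upper off-diagonal entry $M+\alpha e^{iq}+\beta e^{-iq}$, where

$$
\varepsilon=-\frac{6tt'\sin k}{\Omega},\qquad M=\frac{p(t^2-2\mu^2)}{t\Omega},\qquad \alpha=\frac{\Omega-t}{2},\qquad\beta=\frac{\Omega+t}{2}.\tag{B2}
$$

Let $\phi^\pm_n$, $n\ge1$, be a normalizable eigenvector with $|\omega|<\Delta$ and $\mu\ne0$. Put $\Phi^\pm(z)=\sum_n\phi_n^\pm z^n$, $Q(z)=M+\alpha/z+\beta z$ and $\tilde Q(z)=Q(1/z)$. The eigenvalue equations are

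$$
(\omega-\varepsilon)\Phi^+=Q\Phi^--\alpha\phi_1^-,\qquad(\omega+\varepsilon)\Phi^-=\tilde Q\Phi^+-\beta\phi_1^+.
$$

Eliminating $\Phi^+$ gives

$$
(Q\tilde Q+\varepsilon^2-\omega^2)\,\Phi^-=\alpha\phi_1^-\tilde Q+(\omega-\varepsilon)\beta\phi_1^+.
$$

The factor on the left is invariant under $z\to1/z$ and is positive on $|z|=1$. It therefore has two nonzero roots inside the unit disk, counted with multiplicity, and the right side must vanish at both.

If $\phi_1^-\ne0$, the two roots of the right side have product $\beta/\alpha>1$, which is impossible. Hence $\phi_1^-=0$. A nonzero solution then requires $\omega=\varepsilon$, $\Phi^-=0$ and $\Phi^+=\beta\phi_1^+/\tilde Q$. It is normalizable exactly when $|M|<\Omega$, with

$$
\|\phi^+\|^2=|\phi_1^+|^2\,\frac{\beta^2\Omega}{t(\Omega^2-M^2)}.
$$

The $\tau_z=+1$ spinor has weight $\beta/\Omega$ on the outer sublattice. The weight of the mode on the outer site is thus

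$$
Z(k)=\frac{2t}{\Omega+t}\Big(1-\frac{M^2}{\Omega^2}\Big)>0.\tag{B3}
$$

At $k=0$ there is no level in the gap, since it would persist at nearby $k$, where $|M|>\Omega$.

The ratio $|M|/\Omega$ increases from $0$ to $2$ with $|\cos(k/2)|$. The mode therefore exists on one interval centered at $k=\pi$. At the ends of this interval $Q$ vanishes on the unit circle, so $\varepsilon$ is a bulk energy and $|\varepsilon|\ge\Delta$.

As a function of $\cos^2(k/2)\in(0,1)$, $\varepsilon^2$ has a single stationary point, which is a maximum. Each $|\omega|<\Delta$ is consequently attained at exactly one $k_0$ in the interval, with $v=\varepsilon'(k_0)>0$. At $k_0=\pi$ we have $M=0$, $\Omega^2=t^2+16t'^2$ and $v=6tt'/\Omega$, which gives Eq. (9).

**Green function.** It follows that $G(k,\omega)$ is real analytic in $k$ except for a simple pole $\nu/(k_0-k)$. Subtracting the cotangent in Eq. (8) leaves a periodic function that is jointly analytic in $(k,\omega)$. By compactness, it is analytic and bounded in a strip around the real $k$ axis, uniformly for $|\omega|\le E$. This proves the bound on $F_m$. Since $\mathsf H$ is imaginary, $G(-k,-\omega)=-G(k,\omega)$. The $F_m$ are therefore imaginary at $\omega=0$, with $F_0=0$.

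For Eq. (24), let $t'/t\to0$ at fixed $k=\pi+q$, away from the Dirac points. The continuum stays at a distance of order $t$ from zero, while $\nu\simeq1/6t'$. Hence $G(k,0)/\nu\to-(2\cos q-1)/\sin q$ for $|q|<\pi/3$, and $G(k,0)/\nu\to0$ otherwise. Since $|G/\nu|\le\mathrm{const}/|q|$ uniformly in $t'$, dominated convergence applies to the sine transform and gives Eq. (24).

## Appendix C: Proof of Theorem 1

**Finite width.** Let $g^\infty$ be the contact Green matrix of the vortex-free semi-infinite cylinder with boundary phase $\varphi$. Exclude all $\omega$ within a distance $\delta\le J_0$ of a level of the finite channel, or of an in-gap level of the semi-infinite cylinder. There are at most $V+L\le2V$ such levels. The excluded set thus has $P$-weight at most $4V\delta/T$, and on it $|\mathcal T-\mathcal T_0|\le N$.

For the remaining $|\omega|\le E$, let $\psi$ be the response of the semi-infinite cylinder to a unit source on the contact sites. Then $\|\psi\|\le C/\delta$. Extended by zero, $\psi$ solves the bulk equation with sources of norm at most $CJ_0/\delta$ on rows $0$ and $1$. The bulk resolvent decays exponentially inside the gap, on some length $\xi'$. So $\psi$ has norm at most $Ce^{-W/\xi'}/\delta$ on rows $W$ and $W+1$.

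Truncated to the first $W$ rows, $\psi$ solves the equation of the finite channel up to a remainder of this order times $J_0$. Applying the resolvent of that channel gives

$$
\|g-g^\infty\|\le CJ_0e^{-W/\xi'}/\delta^2.
$$

We choose $\delta=J_0e^{-W/3\xi'}$ and $\xi\ge3\xi'$. Equation (7) then gives the second term of Eq. (13).

**Finite circumference.** For $|m|<L$, summing over $k\in(2\pi\mathbb Z+\varphi)/L$ gives

$$
\frac1L\sum_ke^{ikm}\cot\frac{k_0-k}2=e^{ik_0m}\Big(\cot\frac\Theta2-i\operatorname{sgn}m\Big),
$$

as one checks by inverting the finite Fourier transform. The regular part of Eq. (8) contributes $F_{j_n-j_m}$ together with its periodic images. Keep only the direct terms within each terminal, and call the resulting block-diagonal matrix $F$. Then $g^\infty$ is replaced by

$$
g^0_{nm}=\frac\nu2u_nu_m^*\Big[\cot\frac\Theta2-i\operatorname{sgn}(n-m)\Big]+F_{nm}.
$$

In each row, every omitted term has a different displacement, of length at least $d$. Hence $\|g^\infty-g^0\|\le\sum_{|m|\ge d}|F_m|$, and Eq. (7) gives the first term of Eq. (13). It remains to show that $g^0$ yields exactly Eq. (12).

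**Solution for $g^0$.** Given a vector $f$ on the contact sites, define running amplitudes by

$$
a_0=\frac\nu2\Big(\cot\frac\Theta2+i\Big)\sum_{m=1}^{2N}u_m^*f_m,\qquad a_n=a_{n-1}-i\nu u_n^*f_n.\tag{C1}
$$

Then $a_0=e^{i\Theta}a_{2N}$, and the equation $(D-g^0)f=\sigma$ becomes

$$
[(D-F)f]_n=\tfrac12u_n(a_{n-1}+a_n)+\sigma_n.\tag{C2}
$$

Within one terminal this reads $Xf=a_{\rm in}u+\sigma$, where $X=D-G^R$ and $a_{\rm in}$ is the amplitude before its first contact. The matrix $X$ is invertible because $X-X^\dagger=i(2y+\nu uu^\dagger)$. The outgoing amplitude is

$$
a_{\rm out}=s\,a_{\rm in}-i\nu u^\dagger X^{-1}\sigma,\qquad s=1-i\nu u^\dagger X^{-1}u.
$$

Since $G^{R\dagger}=G^R+i\nu uu^\dagger$, the matrix determinant lemma identifies this $s$ with Eq. (11). The expression for $X-X^\dagger$ also gives

$$
2\nu\|y^{1/2}X^{-1}u\|^2=2\nu\|u^\dagger X^{-1}y^{1/2}\|^2=1-|s|^2.\tag{C3}
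$$

For a source in the left terminal, $a_{2N}=s_ra_N$ and $a_0=e^{i\Theta}a_{2N}$. Hence $a_N=-i\nu u_l^\dagger X_l^{-1}\sigma/(1-s_ls_re^{i\Theta})$ and $f_r=a_NX_r^{-1}u_r$. Equation (6) becomes

$$
S_{rl}=-\frac{2\nu\;y_r^{1/2}X_r^{-1}u_r\,u_l^\dagger X_l^{-1}y_l^{1/2}}{1-s_ls_re^{i\Theta}}.
$$

This matrix has rank one, and Eq. (C3) gives Eq. (12). ∎

## Appendix D: Proof of Theorem 2

We apply exponential weights, in the manner of Combes and Thomas [19], to the current balance in one terminal. Take Eq. (C2) with $\sigma=0$ and incoming amplitude $a_0=1$, so that $a_N=s$. Define

$$
\tilde f_n=e^{\gamma n}f_n,\qquad \tilde F_{nm}=e^{\gamma(n-m)}F_{j_n-j_m}.
$$

Because $|n-m|\le|j_n-j_m|$, row and column sums give

$$
\|\tilde F\|\le A_0\equiv\sum_m|F_m|e^{\gamma|m|},\qquad
\tfrac12\|\tilde F-\tilde F^\dagger\|\le A_1\equiv\sum_m|F_m|\sinh\gamma|m|.
$$

The recursion in Eq. (C1) implies

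$$
\operatorname{Im}\big[\tfrac12f_n^*u_n(a_{n-1}+a_n)\big]=\frac{|a_{n-1}|^2-|a_n|^2}{2\nu}.
$$

Multiply Eq. (C2) by $e^{2\gamma n}f_n^*$, sum over $n$, and take the imaginary part. After summation by parts,

$$
(y_{\min}-A_1)\|\tilde f\|^2\le\frac1{2\nu}\Big[e^{2\gamma}-e^{2\gamma N}|s|^2+(e^{2\gamma}-1)\sum_{n=1}^{N-1}e^{2\gamma n}|a_n|^2\Big].\tag{D1}
$$

Equations (C1) and (C2) also give

$$
e^{\gamma n}a_n=u_n^*\big[(D-\tilde F-i\nu/2)\tilde f\,\big]_n.
$$

The sum in Eq. (D1) is therefore at most $\Lambda^2\|\tilde f\|^2$, where $\Lambda=\max_n|D_n|+A_0+\nu/2$. Choose $0<\gamma<1/\xi$ such that

$$
A_1+\frac{(e^{2\gamma}-1)\Lambda^2}{2\nu}\le y_{\min}\tag{D2}
$$

for all $|\omega|\le E$ and all $J_n\in[J_-,J_+]$. This is possible because the left side tends to zero uniformly as $\gamma\to0$, while $y_{\min}\ge2\sqrt{J_R^2-E^2}/J_+^2$. The choice involves neither $N$ nor the positions. Equation (D1) then gives $e^{2\gamma N}|s|^2\le e^{2\gamma}$, which is Eq. (17). ∎

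## Appendix E: Proof of Theorem 3

At $\omega=0$ we have $D_n=i\nu/(2xw_n)$ and $u_n=\pm1$, and the $F_m$ are imaginary. The matrix

$$
B_{nm}=\frac{2i}{\nu}\sqrt{w_nw_m}\,G^R_{nm}
$$

is therefore real and independent of $x$. In terms of its eigenvalues $\lambda_n$, Eq. (11) becomes

$$
s(0)=\frac{\det(1-xB^{\mathsf T})}{\det(1+xB)}=\prod_{n=1}^N\frac{1-x\lambda_n}{1+x\lambda_n}.\tag{E1}
$$

**Lower bound.** The matrix $B+B^{\mathsf T}$ has entries $2\sqrt{w_nw_m}\,u_nu_m$ and is positive semidefinite, so $\operatorname{Re}\lambda_n\ge0$. At fixed $|\lambda_n|$ and $x>0$, the modulus of each factor in Eq. (E1) is smallest when $\lambda_n$ is real and positive. Hence

$$
|s(0)|\ge|r(x)|,\qquad r(x)=\prod_n\frac{1-x|\lambda_n|}{1+x|\lambda_n|}.
$$

Since $r(-x)=1/r(x)$, the definition (19) gives $\max|r|^2\ge\zeta_N$ on $[x_-,x_+]$. This proves Eq. (22).

**Attainment.** If the $F_m$ are set to zero, $B$ is triangular and $\lambda_n=w_n$. The choice $w_n=1/p_n$ then reproduces the extremal function (20).

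At spacing $a$, the $F_m$ add a real perturbation of order $e^{-a/\xi}$. The numbers $1/p_n$ are distinct, so the nearby eigenvalues remain real and simple, and depend smoothly on $w$ and on the perturbation. The Jacobian $\partial\lambda/\partial w$ is the identity when the perturbation vanishes.

For large $a$, the implicit function theorem therefore provides $w_n=1/p_n+O(e^{-a/\xi})$ with $\lambda_n=1/p_n$ exactly. This gives equality in Eq. (22). Finally, Eq. (14) for identical terminals is $(1-R)/(1+R)$, which decreases with $R$ and yields Eq. (23). ∎
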